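\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Computing Ext for Graph Algebras One Vertex at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19K33, 46L55}

\begin{abstract}
We give a short proof of Tomforde's theorem that
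$\ext(C^*(G))\cong\coker(A_G-I)$, where $G$ is a row-finite graph with no
sinks in which every loop has an exit and $A_G$ is its vertex matrix. The
proof uses only the universal property of $C^*(G)$ and elementary Fredholm
theory, and the hypothesis on loops plays no part in it. We show that our
isomorphism is the one Tomforde constructed, and we find its value on a 1-sink
extension by counting basis vectors. We finish by adapting the argument to
arbitrary countable graphs.
\end{abstract}

\maketitle

\section{Introduction}

One of the first invariants to be computed for the Cuntz-Krieger algebras was
$\ext$: the paper \cite{CK} that introduced $\mathcal{O}_A$ also identified
$\ext\mathcal{O}_A$ with the cokernel of $A-I$. After these algebras had been
generalized to the $C^*$-algebras of infinite graphs (see \cite{KPR}), Tomforde
\cite{Tom} obtained the same formula for row-finite graphs with no sinks that
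satisfy Condition~(L), which asks that every loop have an exit. He also found
the class of the extension that results from attaching a sink to the graph.
Our purpose is to give an elementary proof of his result, in the following
form.

\begin{theorem*}
Let $G$ be a row-finite graph with no sinks, and let its vertex matrix $A_G$
act on $\prod_{G^0}\Z$. There is an isomorphism
$$\omega:\ext(C^*(G))\rightarrow\coker(A_G-I)$$
that takes the extension associated to any essential 1-sink extension $E$ of
$G$ to the class of the Wojciech vector of $E$.
\end{theorem*}

The Wojciech vector counts, at each vertex of $G$, the paths that lead to the
sink along added edges. For instance, let $G$ have one vertex $w$ and $n\geq2$
edges, and form $E$ by adding $m\geq 1$ edges from $w$ to a sink:
$$\xymatrix{ w \ar@(ul,dl)[]_{(n)} \ar[r]^{(m)} & v_0. }$$
Then $C^*(E)$ is an extension of $\mathcal{O}_n$ whose class is
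$m\in\Z/(n-1)\Z$.

The earlier proofs that we know of are of two kinds. The first follows
\cite{CK}. In \cite{Tom} an extension is compared with an essential degenerate
extension, and the comparison gives an index for each edge. The Cuntz-Krieger
uniqueness theorem is used to produce the degenerate extension, and
Voiculescu's theorem underlies the proof that its choice does not matter. One
then passes from edges to vertices, and surjectivity comes from a combinatorial
construction of 1-sink extensions together with the nuclearity of $C^*(G)$.
Drinen and Tomforde \cite{DT} reduced the case of an arbitrary graph satisfying
Condition~(L) to this one. The work closest to ours is that of Crisp
\cite{Cri}, who recast the argument in terms of Fredholm modules, removed
Condition~(L), and proved surjectivity by an explicit construction. His proof
still uses a uniqueness theorem, Voiculescu's theorem, the passage from edges
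to vertices, and the injectivity argument of \cite{Tom}. Proofs of the second
kind use exact sequences in $KK$-theory, either for groups acting on trees
\cite{Yi} or for Cuntz-Pimsner algebras \cite{Pim,PSST}. They need no
Condition~(L) and compute more than $\ext$, but the work then lies in
establishing the exact sequence.

We use none of these tools. Given an extension, we lift its vertex projections.
The edges leaving a vertex then form a row of operators that is unitary modulo
the compacts, and we record its index. Three facts about the resulting vector
prove the theorem. A change of the lifted projections moves the vector within
its coset of $\im(A_G-I)$. The vector can be made zero exactly when the
extension is degenerate. Finally, all the vectors in a given coset arise from
one and the same extension. The last fact gives surjectivity, injectivity, and
the existence of inverses in $\ext$ simultaneously.

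Several ingredients are borrowed. The index of a row of generators is the
classical way to compute $\ext\mathcal{O}_n$, a computation due to Pimsner and
Popa \cite{PP} and to Paschke and Salinas \cite{PS}; see \cite[\S V.6]{Dav}.
The integer by which we compare two lifts of a projection is the essential
codimension of Brown, Douglas, and Fillmore \cite{BDF}. Correcting operators of
index zero to obtain a Cuntz-Krieger family is a step in \cite{CK} and
\cite{Tom}. Lemma~\ref{model} is related to Crisp's explicit modules, and the
half-line projections in its proof are used in \cite[\S1.2]{Cri} to represent
even $K$-homology classes. Our contribution is the observation that varying the
lifted vertex projections can replace the comparison with an essential
degenerate extension, and with it all the structure theory.

We fix conventions for $\ext$ in \S\ref{extprelim} and for graph algebras in
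\S\ref{graphprelim}. The isomorphism is established in \S\ref{main}. In
\S\ref{Wmap} we evaluate it on 1-sink extensions and identify it with the map
of \cite{Tom}. The last section, which is not needed for the theorem above,
treats arbitrary countable graphs.

\section{Ext Preliminaries}
\label{extprelim}

All Hilbert spaces are separable. For an infinite-dimensional Hilbert space
$\Hi$ we write $\pi:\B(\Hi)\to\Q(\Hi):=\B(\Hi)/\K(\Hi)$ for the quotient map
onto the Calkin algebra.

\begin{definition}
An \emph{extension} of a $C^*$-algebra $A$ is a $*$-homomorphism
$\tau:A\to\Q(\Hi)$, not necessarily unital or injective. It is
\emph{degenerate} if $\tau=\pi\circ\eta$ for a $*$-homomorphism
$\eta:A\to\B(\Hi)$. Two extensions are \emph{unitarily equivalent} if a unitary
between their Hilbert spaces conjugates one to the other. We call $\tau_1$ and
$\tau_2$ \emph{stably equivalent} if $\tau_1\oplus t_1$ and $\tau_2\oplus t_2$
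are unitarily equivalent for some degenerate $t_1$ and $t_2$. The stable
equivalence classes form an abelian monoid $\ext(A)$ under direct sum.
\end{definition}

This is the usual $\ext(A)$ of \cite[\S15.6]{Bla}, which is the one computed in
\cite{Tom}. Allowing conjugation by unitaries $u\in\Q(\Hi)$ gives the same
classes, because $u\oplus u^*$ lifts to a unitary and conjugates $\tau\oplus0$
to $(\Ad u\circ\tau)\oplus0$. We do not assume that $\ext(A)$ is a group.

For operators between Hilbert spaces, possibly of finite dimension, we write
$X\equiv Y$ when $X-Y$ is compact. We call $X$ \emph{essentially unitary} if
$X^*X\equiv1$ and $XX^*\equiv1$. Such an operator is Fredholm, with index
$\ind X=\dim\ker X-\dim\ker X^*$. The index is unchanged by compact
perturbations and is additive under composition and finite direct sums. We need
two standard lifting facts.

\begin{lemma}
\label{projlift}
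A countable family $p_1,p_2,\ldots$ of mutually orthogonal projections in
$\Q(\Hi)$ lifts to a family of mutually orthogonal projections in $\B(\Hi)$.
\end{lemma}

\begin{proof}
Suppose $P_1,\ldots,P_{n-1}$ have been chosen. Compress a self-adjoint lift of
$p_n$ by $1-\sum_{i<n}P_i$ to get another self-adjoint lift $Y$. Since $Y^2-Y$
is compact, the spectrum of $Y$ can accumulate only at $0$ and $1$. The
characteristic function $\chi$ of $(1/2,\infty)$ is therefore continuous on it,
and $P_n:=\chi(Y)$ is a projection that lifts $\chi(p_n)=p_n$ and is orthogonal
to the earlier ones.
\end{proof}

\begin{lemma}
\label{unitarylift}
If $X$ is essentially unitary and $\ind X=0$, then $X\equiv U$ for some
unitary $U$.
\end{lemma}

\begin{proof}
In the polar decomposition $X=V|X|$ we have $|X|\equiv1$, so $X\equiv V$. The
spaces $\ker V=\ker X$ and $\ker V^*=\ker X^*$ have the same finite dimension.
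Add to $V$ a partial isometry from the first onto the second.
\end{proof}

\section{Preliminaries on Graph Algebras}
\label{graphprelim}

Let $G=(G^0,G^1,r,s)$ be a directed graph with countably many vertices and
edges. Until \S\ref{arbitrary} we assume that $G$ is \emph{row-finite} and has
no \emph{sinks}, so that $s^{-1}(v)$ is finite and nonempty for each $v\in G^0$.
The entry $A_G(v,w)$ of the \emph{vertex matrix} is the number of edges from
$v$ to $w$. Thus
$$(A_Gk)(v)=\sum_{s(e)=v}k(r(e))\qquad\text{for }k\in\textstyle\prod_{G^0}\Z.$$

A \emph{Cuntz-Krieger $G$-family} consists of mutually orthogonal projections
$p_v$ and partial isometries $s_e$ such that $s_e^*s_e=p_{r(e)}$ and
$p_v=\sum_{s(e)=v}s_es_e^*$. The graph algebra $C^*(G)$ is generated by a
universal such family \cite[Theorem~1.2]{KPR}.

Projections whose sum is a projection are mutually orthogonal. Hence, for
mutually orthogonal projections $p_v$, the relations are equivalent to the
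following: $s_e=p_{s(e)}s_ep_{r(e)}$ for every edge $e$, and for every vertex
$v$ the row matrix $u_v:=(s_e)_{s(e)=v}$ satisfies
\begin{equation}
\label{row}
u_vu_v^*=p_v\qquad\text{and}\qquad u_v^*u_v=\diag(p_{r(e)})_{s(e)=v}.
\end{equation}
On a Hilbert space, \eqref{row} says that $u_v$ is a unitary from the external
direct sum $\bigoplus_{s(e)=v}\im p_{r(e)}$ onto $\im p_v$. Each edge occurs in
exactly one row, so once the projections are fixed the rows may be chosen
independently of one another.

\section{The Ext Group of $C^*(G)$}
\label{main}

Let $\{s_e,p_v\}$ be the universal family in $C^*(G)$.

\begin{definition}
A \emph{frame} for an extension $\tau:C^*(G)\to\Q(\Hi)$ is a family
$P=(P_v)_{v\in G^0}$ of mutually orthogonal projections in $\B(\Hi)$ with
$\pi(P_v)=\tau(p_v)$. Frames exist by Lemma~\ref{projlift}. Given one, put
$\Hi_v:=P_v\Hi$, choose any lifts $S_e\in\B(\Hi)$ of the elements $\tau(s_e)$,
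and define
$$T_v:\bigoplus_{s(e)=v}\Hi_{r(e)}\rightarrow\Hi_v,\qquad
T_v\big((\xi_e)_e\big):=\sum_{s(e)=v}P_vS_e\xi_e.$$
Applying $\tau$ to \eqref{row} shows that $T_v$ is essentially unitary. The
\emph{index vector} $x_{\tau,P}\in\prod_{G^0}\Z$ is given by
$$x_{\tau,P}(v):=-\ind T_v.$$
It does not depend on the lifts $S_e$, since other lifts change each $T_v$ by a
compact operator.
\end{definition}

\begin{lemma}
\label{change}
Let $P$ and $P'$ be frames for $\tau$, and let $k(v)$ be the index of the
operator $C_v:P_v\Hi\to P'_v\Hi$ obtained by restricting $P'_v$. Then
$$x_{\tau,P'}=x_{\tau,P}+(A_G-I)k.$$
\end{lemma}

\begin{proof}
Since $P_v\equiv P_v'$, the operator $C_v$ is essentially unitary, so $k(v)$ is
defined. If $T_v$ and $T_v'$ are the rows for $P$ and $P'$, then
$$C_vT_v\equiv T'_v\Big(\bigoplus_{s(e)=v}C_{r(e)}\Big).$$
Indeed, the entries of the two sides at $e$ are the restrictions to
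$\Hi_{r(e)}$ of $P'_vP_vS_e$ and $P'_vS_eP'_{r(e)}$, and both of these lift
$\tau(s_e)$. Taking indices gives
$k(v)-x_{\tau,P}(v)=-x_{\tau,P'}(v)+(A_Gk)(v)$.
\end{proof}

\begin{lemma}
\label{zero}
An extension $\tau$ of $C^*(G)$ is degenerate if and only if it has a frame $P$
with $x_{\tau,P}=0$.
\end{lemma}

\begin{proof}
If $\tau=\pi\circ\eta$, take $P_v=\eta(p_v)$ and $S_e=\eta(s_e)$. Then every
$T_v$ is unitary.

Conversely, if $x_{\tau,P}=0$, then Lemma~\ref{unitarylift} gives a unitary
$U_v\equiv T_v$ for each $v$. Let $W_e:\Hi_{r(e)}\to\Hi_{s(e)}$ be the entry of
$U_{s(e)}$ at $e$, extended by zero to $\Hi$. By \eqref{row}, $\{W_e,P_v\}$ is
a Cuntz-Krieger $G$-family, so it defines a $*$-homomorphism
$\eta:C^*(G)\to\B(\Hi)$. Since $W_e\equiv P_{s(e)}S_eP_{r(e)}\equiv S_e$, the
homomorphisms $\pi\circ\eta$ and $\tau$ agree on the generators and are
therefore equal.
\end{proof}

\begin{lemma}
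\label{model}
For each coset $c\in\coker(A_G-I)$ there is an extension $\rho$ of $C^*(G)$
such that every vector in $c$ is the index vector of some frame for $\rho$.
\end{lemma}

\begin{proof}
Fix $x\in c$ and let $\Hi:=\ell^2(G^0\times\Z)$. For $k\in\prod_{G^0}\Z$ let
$P^k_v$ be the projection onto $\ell^2(\{(v,n):n\geq k(v)\})$, and put
$\Hi_v:=P^0_v\Hi$. As $G$ has no sinks, both $\bigoplus_{s(e)=v}\Hi_{r(e)}$ and
$\Hi_v$ are infinite-dimensional. We may thus choose an isometry or coisometry
$T_v$ of index $-x(v)$ from the first space to the second. Let $S_e$ be the
entry of $T_{s(e)}$ at $e$, extended by zero to $\Hi$. Each $T_v$ is
essentially unitary, so by \eqref{row} the family $\{\pi(S_e),\pi(P^0_v)\}$ is
a Cuntz-Krieger $G$-family. It defines an extension $\rho$ with
$x_{\rho,P^0}=x$.

For every $k$ the differences $P^k_v-P^0_v$ have finite rank, so $P^k$ is also
a frame for $\rho$. The restriction $P^k_v:P^0_v\Hi\to P^k_v\Hi$ has index
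$k(v)$, and Lemma~\ref{change} gives $x_{\rho,P^k}=x+(A_G-I)k$.
\end{proof}

\begin{theorem}
\label{iso}
If $G$ is a row-finite graph with no sinks, then $\ext(C^*(G))$ is a group, and
$\omega(\tau):=[x_{\tau,P}]$ defines an isomorphism
$\omega:\ext(C^*(G))\to\coker(A_G-I)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{change} the class $\omega(\tau)$ is independent of the frame. It
is clearly invariant under unitary equivalence, it vanishes on degenerate
extensions by Lemma~\ref{zero}, and it is additive because
$$x_{\tau\oplus\tau',P\oplus P'}=x_{\tau,P}+x_{\tau',P'}.$$
Thus $\omega$ is a well-defined homomorphism of monoids. It is surjective by
Lemma~\ref{model}.

Suppose that $\omega(\tau_1)=\omega(\tau_2)=c$, and let $\rho$ be the extension
that Lemma~\ref{model} provides for $-c$. Choose a frame for $\tau_i$. Its
index vector lies in $c$, so $\rho$ has a frame with the opposite index vector.
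By Lemma~\ref{zero}, both $\tau_1\oplus\rho$ and $\tau_2\oplus\rho$ are
degenerate. Since $\tau_1\oplus(\tau_2\oplus\rho)$ is unitarily equivalent to
$\tau_2\oplus(\tau_1\oplus\rho)$, the extensions $\tau_1$ and $\tau_2$ are
stably equivalent. Hence $\omega$ is an isomorphism of monoids, and its target
is a group.
\end{proof}

\section{The Wojciech Map}
\label{Wmap}

We now evaluate $\omega$ on the extensions that come from attaching a sink to
$G$. The terminology is that of \cite{RTW}.

\begin{definition}
Let $E$ be a row-finite graph containing $G$, and call its vertices and edges
outside $G$ \emph{new}. Then $E$ is a \emph{1-sink extension} of $G$ if every
new edge ends at a new vertex, and the new vertices form a finite set that
carries no loop and contains no source and exactly one sink $v_0$. It is
\emph{essential} if every vertex of $G$ has a path to $v_0$. The \emph{Wojciech
vector} $\omega_E\in\prod_{G^0}\Z$ has as its entry at $v$ the number of paths
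from $v$ to $v_0$ that consist of new edges.
\end{definition}

Let $E$ be an essential 1-sink extension, and let $\{t_e,q_v\}$ be the
universal family in $C^*(E)$, where no sum relation is imposed at $v_0$. There
is a surjection $\pi_E:C^*(E)\to C^*(G)$ with $\pi_E(t_e)=s_e$ for $e\in G^1$
and $\pi_E(q_v)=p_v$ for $v\in G^0$, whose kernel is the ideal $I_{v_0}$
generated by $q_{v_0}$ \cite[Corollary~1.3]{RTW}. Let $\Lambda$ be the set of
paths in $E$ that end at $v_0$, including $v_0$ itself. This set is infinite,
because $G$ has arbitrarily long paths and each can be continued to $v_0$. The
elements $t_\alpha t_\beta^*$ with $\alpha,\beta\in\Lambda$ are matrix units
whose closed span is $I_{v_0}$ (see \cite[Corollary~2.2]{KPR}). The
\emph{extension associated to $E$} is the Busby invariant $\tau_E$ of
$$0\longrightarrow I_{v_0}\longrightarrow C^*(E)\longrightarrow
C^*(G)\longrightarrow0,$$
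where $I_{v_0}$ is identified with the compact operators. Any two
identifications give unitarily equivalent extensions.

\begin{proposition}
\label{sink}
If $E$ is an essential 1-sink extension of $G$, then
$\omega(\tau_E)=[\omega_E]$.
\end{proposition}

\begin{proof}
Let $\sigma$ be the path representation of $C^*(E)$ on $\ell^2(\Lambda)$. That
is, $\sigma(q_v)$ is the projection onto the closed span of the $\delta_\alpha$
with $s(\alpha)=v$, and $\sigma(t_e)\delta_\alpha$ is $\delta_{e\alpha}$ if
$s(\alpha)=r(e)$ and is zero otherwise. Then $\sigma$ sends the
$t_\alpha t_\beta^*$ to the standard matrix units, so it identifies $I_{v_0}$
with $\K(\ell^2(\Lambda))$, and $\tau_E\circ\pi_E=\pi\circ\sigma$.

We may therefore use the frame $P_v=\sigma(q_v)$ and the lifts
$S_e=\sigma(t_e)$, for $v\in G^0$ and $e\in G^1$. The row $T_v$ is then an
isometry onto the closed span of the paths from $v$ to $v_0$ whose first edge
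lies in $G$. Its cokernel has as a basis the paths from $v$ to $v_0$ whose
first edge is new. A new edge can be followed only by new edges, so there are
$\omega_E(v)$ of these. Hence $x_{\tau_E,P}=\omega_E$.
\end{proof}

This completes the proof of the theorem in the introduction. It remains to
compare $\omega$ with the maps of \cite{Tom}, which are defined as follows when
$G$ satisfies Condition~(L). A class in $\ext(C^*(G))$ is represented there by
an injective extension $\tau$, together with a representation $\eta$ of
$C^*(G)$ for which $Q_e:=\eta(s_es_e^*)$ lifts $\tau(s_es_e^*)$ for all $e$.
With $S_e$ a lift of $\tau(s_e)$, set
$$d(e):=-\ind\big(Q_eS_e\eta(s_e)^*:Q_e\Hi\to Q_e\Hi\big).$$
Define $(S_Gy)(v):=\sum_{s(e)=v}y(e)$ for $y\in\prod_{G^1}\Z$ and
$(R_Gk)(e):=k(r(e))$ for $k\in\prod_{G^0}\Z$. Then $S_GR_G=A_G$, and
$B_G:=R_GS_G$ is the \emph{edge matrix}. The \emph{Cuntz-Krieger map} sends
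$\tau$ to $[d]\in\coker(B_G-I)$, and the \emph{Wojciech map} sends $\tau$ to
$[S_Gd]\in\coker(A_G-I)$.

\begin{proposition}
The Wojciech map equals $\omega$, and the Cuntz-Krieger map is also an
isomorphism.
\end{proposition}

\begin{proof}
The projections $P_v:=\eta(p_v)=\sum_{s(e)=v}Q_e$ form a frame for $\tau$, and
the row $U_v:=(\eta(s_e))_{s(e)=v}$ is a unitary with the same domain and
target as $T_v$. Since $P_{s(e)}S_e\equiv Q_eS_e$ and
$\eta(s_e)^*=\eta(s_e)^*Q_e$, we have
$$T_vU_v^*\equiv\sum_{s(e)=v}Q_eS_e\eta(s_e)^*Q_e
\qquad\text{on }\Hi_v=\bigoplus_{s(e)=v}Q_e\Hi.$$
The right side is block diagonal, so taking indices gives $x_{\tau,P}=S_Gd$.

The second assertion follows by the standard argument that \cite{Tom} takes
from \cite[Lemma~4.2]{MRS}. The maps $S_G$ and $R_G$ intertwine $A_G$ and
$B_G$, so they induce maps between the two cokernels. These are mutually
inverse, because $A_G$ and $B_G$ act as the identity on their respective
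cokernels.
\end{proof}

\section{Ext for Arbitrary Graphs}
\label{arbitrary}

The same method gives the formula for all countable graphs. That formula was
proved in \cite{DT} under Condition~(L), and it is contained in general in
\cite{PSST}.

Let $G$ be any countable graph, and call a vertex \emph{regular} if it emits a
finite, nonzero number of edges. In a Cuntz-Krieger $G$-family one now requires
that the $s_e$ have mutually orthogonal ranges with $s_es_e^*\leq p_{s(e)}$,
and imposes the sum relation only at regular vertices \cite{FLR}. The rows of
$A_G-I$ indexed by the set $G^0_{\mathrm{reg}}$ of regular vertices define a
map $D:\prod_{G^0}\Z\to\prod_{G^0_{\mathrm{reg}}}\Z$.

\begin{theorem}
For every countable graph $G$ we have $\ext(C^*(G))\cong\coker D$.
\end{theorem}

\begin{proof}
Repeat \S\ref{main}, defining $T_v$ and $x_{\tau,P}(v)$ only for regular $v$
and replacing $A_G-I$ by $D$. Nothing has to be chosen at a sink. A vertex $v$
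that emits infinitely many edges $e_1,e_2,\ldots$ calls for two additions.

In Lemma~\ref{model}, take the $S_{e_n}$ to be any isometries
$\Hi_{r(e_n)}\to\Hi_v$ with mutually orthogonal ranges, extended by zero.

In the converse part of Lemma~\ref{zero}, we must lift the $\tau(s_{e_n})$ to
partial isometries $W_n$ with initial projections $P_{r(e_n)}$ and mutually
orthogonal ranges in $\Hi_v$. That part is applied only to the extensions
$\tau_i\oplus\rho$, so we may assume that $\tau(s_e)\neq0$ for every edge $e$.
Suppose that $W_1,\ldots,W_{n-1}$ have been found. Put
$Q:=P_v-\sum_{i<n}W_iW_i^*$ and $X:=QS_{e_n}P_{r(e_n)}$, and let $X=V|X|$ be
the polar decomposition. The operator $X$ lifts $\tau(s_{e_n})$, so
$|X|\equiv P_{r(e_n)}$ and $V\equiv X$. Thus the projection $P_{r(e_n)}-V^*V$
has finite rank. The projection $Q-VV^*$ has infinite rank, since its image in
$\Q(\Hi)$ dominates $\tau(s_{e_{n+1}}s_{e_{n+1}}^*)\neq0$. We obtain $W_n$ by
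adding to $V$ a partial isometry that maps the range of the first projection
isometrically into the range of the second.
\end{proof}

\end{document}
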